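\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\FS}{\mathfrak{S}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\om}{\omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\Ga}{\Gamma}
\newcommand{\ls}{\lesssim}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\spr}{spr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

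\title[Probabilistic eigenvalue bounds and their critical exponent]{Probabilistic eigenvalue bounds for complex potentials and their critical exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the eigenvalues of $-\Delta+V_\om$ on $\R^d$, $d\ge2$, where $V\in L^q$ is complex-valued and $V_\om$ is obtained by multiplying $V$ by independent centered random variables on the cubes of a grid. Without randomization, the scale-invariant eigenvalue bound stops at $q=(d+1)/2$. Cuenin and Merz extended it to $q<d+1$ for random potentials and asked whether this is optimal. We show that the critical exponent is $\min\{m(d+1)/2,\,2d\}$, where $m$ is the order of the first nonzero moment of the random variables. For random signs and real Gaussians, the bound holds exactly up to $q=d+1$, endpoint included. For random phases and complex Gaussians, it holds for all $q<2d$. Above the critical exponent it fails: for generic $V\in L^q$, non-real eigenvalues almost surely accumulate at every point of $[0,\infty)$. The bounds come from a martingale in Schatten classes, in which independence takes over the role of orthogonality.
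\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Eigenvalue bounds for complex potentials}
The subject of this paper is the inequality
\begin{equation}\label{eq:bound}
|z|^{1-\frac d{2q}}\le M\|V\|_{L^q(\R^d)}
\end{equation}
for eigenvalues $z\in\C\setminus[0,\infty)$ of $H_V:=-\Delta+V$. Here $d\ge2$, $d/2<q<\infty$, the potential $V$ is complex-valued, and $H_V$ is defined by its sectorial form. For real $V$, \eqref{eq:bound} follows from the Sobolev inequality. For complex $V$, eigenvalues can approach the positive half-line, and the problem becomes one of Fourier restriction type. Laptev and Safronov \cite{LS} conjectured that \eqref{eq:bound} holds with $M=M(d,q)$ for $q\le d$. The correct range is smaller.

\begin{thm}[Frank \cite{F}; B\"ogli--Cuenin \cite{BC}]\label{th:det}
If $d/2<q\le(d+1)/2$, then \eqref{eq:bound} holds with $M=M(d,q)$. If $q>(d+1)/2$, there is no such constant.
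\end{thm}

For radial potentials, Frank and Simon \cite{FSi} proved \eqref{eq:bound} for $q<d$. For $q>d$, B\"ogli \cite{Bog} constructed small potentials whose eigenvalues accumulate at every point of $[0,\infty)$. Frank and Sabin \cite{FSa} strengthened the resolvent estimate behind Theorem \ref{th:det} to a bound in Schatten classes, which is dual to an inequality for orthonormal systems.

\subsection{Randomization of potentials}
The counterexamples in \cite{Bog,BC} rely on carefully tuned oscillations, so one expects a larger range of $q$ after randomization.

\begin{dfn}
Let $(\om_j)_{j\in\Z^d}$ be independent, identically distributed complex random variables. We assume that they have mean zero, have finite moments of all orders, and are not almost surely zero. For $h>0$, set
\[
V_\om:=\sum_{j\in\Z^d}\om_j\,V\,\one_{h(j+[0,1)^d)}.
\]
The \textit{order} of the randomization and the \textit{critical exponent} are
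\[
m:=\inf\{n\ge1:\E[\om_0^n]\ne0\}\in\{2,3,\dots,\infty\},\qquad
q_*:=\min\Big\{\frac{m(d+1)}2,\,2d\Big\}.
\]
\end{dfn}

Every real law has $m=2$. The uniform law on the $n$-th roots of unity has $m=n$. Rotation invariant laws, such as the complex Gaussian, have $m=\infty$.

Building on Bourgain's work on real random potentials on $\Z^2$ \cite{B02,B03}, Cuenin and Merz almost doubled the exponent of Theorem \ref{th:det}.

\begin{thm}[Cuenin--Merz \cite{CM}; see also \cite{CM2}]\label{th:CM}
Let $\om_0$ be a real Gaussian or a symmetric sign, and let $q<d+1$. There is $c>0$ such that for large $M$, outside an event of probability $e^{-cM^2}$, each eigenvalue $z=(\lambda+i\epsilon)^2$ of $H_{V_\om}$ with $|\epsilon|\ll\lambda$ satisfies
\[
\lambda^{2-\frac dq}\le M(2+\lambda h)^{\frac d2}\log^2(2+\lambda h)\,\|V\|_{L^q}.
\]
\end{thm}

At $q=d+1$ they treat compactly supported potentials, with a loss that is logarithmic in the diameter of the support. Eigenvalue sums are studied in \cite{CM2}, and related bounds on manifolds in \cite{CMS}. The operator estimate behind Theorem \ref{th:CM} cannot go beyond $d+1$. Whether the eigenvalue bound itself can is posed as an open problem in the introduction of \cite{CM}. There the problem is connected with Bourgain's suggestion that renormalizing the self-energy might lead to the exponent $4$ in two dimensions.

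We approach it with an idea of Hadama and Yamamoto \cite{HY}. They attach independent coefficients to the pieces of an operator and estimate the resulting sum by its square function. Independence then does the work that orthogonality does in deterministic Schatten estimates, and the admissible exponent grows. They apply this to densities of solutions of the Schr\"odinger equation. \textit{We apply it to the increments of a resolvent, and determine the critical exponent in \eqref{eq:bound} for random potentials.}

\subsection{Notations}
We write $\FS^p$ for the Schatten class, $\|\cdot\|$ for the operator norm, and $\spr$ for the spectral radius. Set $G(z):=(-\Delta-z)^{-1}$. For $\im k>0$, the convolution kernel of $G(k^2)$ is $G_k(x)$. For an open set $O\subset\C\setminus[0,\infty)$, we put
\[
\sP(V,O):=\PP\big(H_{V_\om}\text{ has an eigenvalue in }O\big).
\]

\subsection{Main results}
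\subsubsection{Eigenvalue bounds up to the critical exponent}

\begin{thm}\label{th:upper}
Let $d\ge2$. Let $\om_0$ be bounded, or a real Gaussian, or a rotation invariant complex Gaussian. Assume
\[
\frac{d+1}2\le q\le\frac{m(d+1)}2,\qquad q<2d.
\]
For all $\Lambda,p\ge1$ there is $C>0$ such that the following holds for all $h,M>0$ and $V\in L^q(\R^d)$. With probability at least $1-CM^{-p}$, every eigenvalue $z\in\C\setminus[0,\infty)$ of $H_{V_\om}$ with $|z|\le\Lambda^2h^{-2}$ satisfies \eqref{eq:bound}.
\end{thm}

\begin{rmk}
Some restriction on $h^2|z|$ is needed, because the randomization does nothing inside a single cube. Unlike Theorem \ref{th:CM}, our result does not track the dependence on $\Lambda$, and its tail is superpolynomial rather than Gaussian. The gain is in the range of $q$.
\end{rmk}

\subsubsection{Failure above the critical exponent}

\begin{thm}\label{th:lower}
Let $d\ge2$, $h>0$ and $q_*<q<\infty$. There is a dense $G_\delta$ set of $V\in L^q(\R^d)$ for which, almost surely, every point of $[0,\infty)$ is an accumulation point of non-real eigenvalues of $H_{V_\om}$.
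\end{thm}

Such potentials can have arbitrarily small norm. Hence for $q>q_*$ and any $M$, some $V$ violates \eqref{eq:bound} almost surely at energies near $h^{-2}$.

\begin{rmk}
The two theorems give the following picture.
\begin{center}
\begin{tabular}{|c|c|c|c|}\hline
 & $m=2$ & $m=3$ & $m\ge4$\\ \hline
\eqref{eq:bound} holds for & $q\le d+1$ & $q\le\frac32(d+1)$, $q<2d$ & $q<2d$\\ \hline
\eqref{eq:bound} fails for & $q>d+1$ & $q>\min\{\frac32(d+1),2d\}$ & $q>2d$\\ \hline
\end{tabular}
\end{center}
For the real randomizations of \cite{CM} the answer is complete. For random phases the exponent is twice the one conjectured by Laptev and Safronov. When $q_*=2d$, we do not decide the endpoint $q=2d$.
\end{rmk}

\subsection{Strategy of the proof}
The theorems reduce to the following two lemmas.

\begin{lem}[Small potentials]\label{lem:small}
Let $q$ and $\Lambda$ be as in Theorem \ref{th:upper}, let $|\om_0|\le1$, and let $h=2^{-i}$ for an integer $i\ge0$. Set $\CK:=\{k:\im k>0,\ \frac12<|k|<2\Lambda\}$. For all sufficiently large $p$,
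\[
\sP\big(V,\{k^2:k\in\CK\}\big)\le C\|V\|_{L^q}^p,
\]
where $C$ does not depend on $V$ or $i$.
\end{lem}

\begin{lem}[One eigenvalue]\label{lem:one}
Let $h=1$, $q_*<q<\infty$ and $\eta>0$. Let $E>0$ satisfy $\sqrt E\in2\pi\mathbb Q$, and set $O_{E,\eta}:=\{z:\im z>0,\ |z-E|<\eta\}$. There is a bounded, compactly supported $V$ with $\|V\|_{L^q}<\eta$ and $\sP(V,O_{E,\eta})>1-\eta$.
\end{lem}

The heuristic behind $q_*$ is as follows. Repeated scattering inside one cube has a mean of size $|V|^m$. This mean behaves like a deterministic potential, so Theorem \ref{th:det} requires $q/m\le(d+1)/2$. The fluctuations see only $|G_k(x)|^2\sim|x|^{1-d}$, and the Hardy--Littlewood--Sobolev inequality then gives the exponent $2d$.

For Lemma \ref{lem:small}, we switch on the cubes one at a time and split each increment of the resolvent into a drift and a martingale difference. The Frank--Sabin estimate controls the drift, and a square function controls the martingale. Causality produces triangular operators, which we handle by the Gohberg--Kre\u{\i}n theorem, as in \cite{HY}. Stopped matrix martingales along a Gaussian elimination were used in a different context by Kyng and Sachdeva \cite{KS}.

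For Lemma \ref{lem:one}, we bound the trace of a high power of $V_\om G(z)$ from below. One of our two examples lives on a Knapp tube, as in \cite{BC}. Subharmonicity of the spectral radius then gives a deterministic coupling constant that produces an eigenvalue with probability at least $c(\log R)^{-2}$, where $R$ is the scale of the example. Distant copies, glued as in \cite{Bog}, raise this probability close to one.

\section{Probabilistic eigenvalue bounds}
This section contains the proofs of Lemma \ref{lem:small} and Theorem \ref{th:upper}.

\subsection{Basic tools}

\begin{thm}[{\cite[Theorem 12]{FSa}}]\label{th:FS}
For $d\ge2$ and $z\in\C\setminus[0,\infty)$,
\[
\|f_1G(z)f_2\|_{\FS^{d+1}}\ls|z|^{-\frac1{d+1}}\|f_1\|_{L^{d+1}}\|f_2\|_{L^{d+1}}.
\]
\end{thm}

\begin{thm}[Noncommutative Burkholder--Gundy inequality; \cite{PX}]\label{th:PX}
Let $2\le p<\infty$. For every finite sequence $(d_j)$ of $\FS^p$-valued martingale differences,
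\[
\E\Big\|\sum_jd_j\Big\|_{\FS^p}^p\le C_p\,\E\Big[\Big\|\sum_jd_jd_j^*\Big\|_{\FS^{p/2}}^{p/2}+\Big\|\sum_jd_j^*d_j\Big\|_{\FS^{p/2}}^{p/2}\Big].
\]
\end{thm}

\begin{thm}[Triangular truncation; {\cite[Chapter III]{GK}}]\label{th:GK}
Let $1<p<\infty$, and let $P_1,\dots,P_N$ be mutually orthogonal projections. The maps
\[
\CT_+X:=\sum_{x<y}P_xXP_y,\qquad \CT_-X:=\sum_{x>y}P_xXP_y
\]
are bounded on $\FS^p$, with norms depending only on $p$.
\end{thm}

The formula for $G_k$ in terms of Hankel functions gives, uniformly for $k\in\CK$,
\begin{equation}\label{eq:kernel}
|G_k(x)|+\frac{|\partial_kG_k(x)|}{|x|}\ls|x|^{-\frac{d-1}2}\quad(|x|\ge1),\qquad
|\partial_kG_k(x)|\ls|x|^{2-d}\quad(|x|\ls1).
\end{equation}
We also need the stability of eigenvalues; compare \cite{Bog}.

\begin{lem}\label{lem:stab}
Let $O\subset\C\setminus[0,\infty)$ be open and $d/2<q<\infty$.
\begin{enumerate}
\item[(i)] The function $V\mapsto\sP(V,O)$ is lower semicontinuous on $L^q$.
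\item[(ii)] If $V,V_1$ are bounded and compactly supported, then, as $|t|\to\infty$ in $h\Z^d$,
\[
\limsup\big[1-\sP(V+V_1(\cdot-t),O)\big]\le[1-\sP(V,O)]\,[1-\sP(V_1,O)].
\]
\end{enumerate}
\end{lem}

\begin{proof}
Consider deterministic potentials first. The operator $K_V(z):=G(z)V$ is compact on $H^1$ and analytic in $z$. Locally uniformly in $z$, its norm is $O(\|V\|_{L^q})$. The eigenvalues of $H_V$ are the isolated points at which $1+K_V(z)$ is not invertible. Let $z_1\in O$ be one of them.

Put $A:=1+K_V$ and $A':=1+K_{V'}$ in case (i). In case (ii), put
\[
A:=(1+K_V)(1+K_{V_1(\cdot-t)}),\qquad A':=1+K_{V+V_1(\cdot-t)}.
\]
Then $A(z_1)$ is not invertible. On the boundary of some small disc in $O$ around $z_1$ we have $\|A^{-1}\|\le C$, uniformly in $t$. Moreover $\|A-A'\|\to0$ uniformly on the disc as $V'\to V$, respectively as $|t|\to\infty$; the latter follows from the exponential decay of $G_k$. If $A'$ were invertible on the whole disc, the maximum principle would give $\|A'(z_1)^{-1}\|\le2C$, and $A(z_1)$ would be invertible. So the perturbed operator has an eigenvalue in $O$. In case (ii), the roles of $V$ and $V_1$ can be exchanged by translation.

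Both claims now follow from Fatou's lemma. For (i), note that $V'\to V$ implies $V'_\om\to V_\om$ in $L^q$ in probability. For (ii), note that the two summands are randomized independently when $|t|$ is large.
\end{proof}

\subsection{Weights and norms}\label{sec:weights}
We work under the hypotheses of Lemma \ref{lem:small}. Since $q<2d$, we may replace $m$ by $\min\{m,4\}$; we only use $\E\om_0^n=0$ for $1\le n<m$. By Lemma \ref{lem:stab}(i), we may assume that $V\ne0$ is bounded and compactly supported. No constant below depends on $V$, $h$ or $k\in\CK$.

Set $\ep:=\|V\|_{L^q}$. List the unit lattice cubes on which $V$ does not vanish as $Q_1,\dots,Q_N$, in such an order that
\[
w_j:=\ep^{-1}\|V\|_{L^q(Q_j)}
\]
is nonincreasing. Then $\sum w_j^q=1$. Each $Q_j$ is a union of cubes of the random grid. Let $\CF_n$ be generated by the random variables belonging to $Q_1,\dots,Q_n$. Let $P_j$ be multiplication by $\one_{Q_j}$ on $L^2(\bigcup Q_j)$, and write $P_{\le n}$, $P_{>n}$ for the corresponding sums. Define
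\[
\chi:=\sum_j\Big(\frac{|V|}{\ep w_j}\Big)^{1/2}\one_{Q_j},\qquad \Ga=\Ga(k):=\chi G(k^2)\chi,\qquad
D:=\ep\sum_jw_j(\operatorname{sgn}V)_\om P_j .
\]
Then $\|\chi\|_{L^{2q}(Q_j)}=1$, $\|DP_j\|\le\ep w_j$ and $V_\om=\chi D\chi$. By the Birman--Schwinger principle, $k^2$ is an eigenvalue of $H_{V_\om}$ if and only if $1+\Ga D$ is not invertible.

Fix $\tilde q$ with $\max\{q,d+1\}<\tilde q<2d$, and fix $0<\alpha<\frac14$ with $1+2\alpha<2d/\tilde q$. Let $c_x$ be the center of $Q_x$, and set
\[
\delta:=1-\frac q{\tilde q},\qquad u:=w^{1-\delta},\qquad
g_{xy}:=(1+|c_x-c_y|)^{-\frac{d-1}2+\alpha},\qquad(\CG f)_x:=\sum_yg_{xy}^2f_y.
\]
Thus $\|u\|_{\ell^{\tilde q}}=1$. The kernel of $\CG$ lies in $\ell^s(\Z^d)$ for some $s$ with $1/s>1-2/\tilde q$. By the inequalities of Young and H\"older, $f\mapsto u^2\CG f$ is bounded on $\ell^{(d+1)/2}$, with norm at most a constant $C_0$. Define positive sequences by
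\[
W^2:=\sum_{n\ge0}(2C_0)^{-n}(u^2\CG)^nw^m,\qquad\rho^2:=\CG W^2,\qquad\theta:=w+\rho+(\CG u^2)^{1/2}.
\]
The hypothesis $q\le m(d+1)/2$ gives $\|w^m\|_{\ell^{(d+1)/2}}\le1$. Therefore
\begin{equation}\label{eq:W}
w^m\le W^2,\qquad\|W\|_{\ell^{d+1}}\ls1,\qquad u\rho\ls W,\qquad W_jg_{xj}\le\rho_x.
\end{equation}
Young's inequality also gives $\|\theta\|_{\ell^r}\ls1$ for some finite $r=r(d,q)$. Since $g_{xj}g_{jy}\ls g_{xy}(g_{xj}+g_{jy})$, we have
\begin{equation}\label{eq:3G}
\sum_ju_j^2g_{xj}^2g_{jy}^2\ls g_{xy}^2(\theta_x+\theta_y)^2.
\end{equation}

From now on $p\ge\max\{2(d+1),4r/\delta\}$, and constants may depend on $p$. Set $\mu_x:=\theta_x^r$, so that $\sum\mu_x\ls1$ and $\mu_x^{-1/p}\le w_x^{-r/p}$. We identify $W$ with the operator $\sum W_jP_j$, and we add one extra index $0$ by setting
\[
P_0:=W,\qquad\rho_0=\mu_0=\theta_0:=1,\qquad g_{0b}=g_{a0}:=0.
\]
The letters $a,b$ run over $\{0,\dots,N\}$, and $j,x,y$ over $\{1,\dots,N\}$. Put
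\[
\beta_{ab}:=\rho_a\rho_b+g_{ab},\qquad\beta'_{ab}:=\rho_a\rho_b+g_{ab}(\theta_a+\theta_b),\qquad
\|X\|_\beta^p:=\sum_{a,b}\mu_a\mu_b\frac{\|P_aXP_b\|_{\FS^p}^p}{\beta_{ab}^p}.
\]
The norm $\|X\|_{\beta'}$ is defined in the same way, and $\|X\|_\beta\ls\|X\|_{\beta'}$.

\begin{lem}\label{lem:free}
For $k,k'\in\CK$ and $(a,b)\ne(0,0)$,
\begin{equation}\label{eq:free}
\|P_a\Ga(k)P_b\|_{\FS^p}+|k-k'|^{-\alpha}\|P_a(\Ga(k)-\Ga(k'))P_b\|_{\FS^p}\ls
\begin{cases}g_{ab},&a,b\ne0,\\ \rho_a\rho_b,&\text{otherwise}.\end{cases}
\end{equation}
Moreover $\|\Ga\|_\beta\ls1$. The maps $\CT_\pm$, $X\mapsto XP_{\le n}$ and $X\mapsto P_{\le n}X$ are uniformly bounded for $\|\cdot\|_\beta$.
\end{lem}

\begin{proof}
Let $a,b\ne0$. If $Q_a$ and $Q_b$ do not touch, \eqref{eq:free} follows from \eqref{eq:kernel} by computing Hilbert--Schmidt norms. If they touch, Theorem \ref{th:FS} bounds $P_a\Ga P_b$ in $\FS^{d+1}$, because $2q\ge d+1$. In operator norm the difference is $O(|k-k'|)$, by \eqref{eq:kernel}, Young's inequality and $q>d/2$. Interpolation bounds it by $C|k-k'|^{1/2}$ in $\FS^p$.

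The cases $a=0$ and $b=0$ follow from $\|WF\|_{\FS^p}^2\le\sum_xW_x^2\|P_xF\|_{\FS^p}^2$ and the definition of $\rho$. For the remaining entry, Theorem \ref{th:FS} gives
\[
\|W\Ga W\|_{\FS^p}\ls\|W\chi\|_{L^{d+1}}^2\le\|W\|_{\ell^{d+1}}^2\ls1.
\]
Hence $\|\Ga\|_\beta\ls1$. Finally, each of the listed maps multiplies an entry $P_aXP_b$ by projections. The only exception is $\CT_\pm$ at $(a,b)=(0,0)$, where Theorem \ref{th:GK} applies.
\end{proof}

\subsection{Key estimate}

\begin{lem}[Key estimate]\label{lem:key}
Let $T=\sum_jT_j$ with $T_j=P_jT_jP_j$.
\begin{enumerate}
\item[(i)] If $\|T_j\|\le W_j^2$ for all $j$, then $\|XTY\|_{\beta'}\le\|X\|_\beta\|Y\|_\beta$.
\item[(ii)] Let $X,Y,T$ be bounded and random. Assume that $XP_j$ and $P_jY$ are $\CF_{j-1}$-measurable, that $T_j$ is $\CF_j$-measurable, and that $\E[T_j|\CF_{j-1}]=0$. If $\|T_j\|\le w_j\one_{\{w_j\le\tau\}}$ for some $\tau\le1$, then
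\[
\E\|XTY\|_{\beta'}^p\ls\tau^{\delta p/2}\,\E\big[\|X\|_\beta^p\|Y\|_\beta^p\big].
\]
\end{enumerate}
\end{lem}

\begin{proof}
Define
\[
\nu_a^p:=\sum_b\mu_b\beta_{ab}^{-p}\|P_aXP_b\|_{\FS^p}^p,\qquad
\tilde\nu_b^p:=\sum_a\mu_a\beta_{ab}^{-p}\|P_aYP_b\|_{\FS^p}^p.
\]
Then $\sum_a\mu_a\nu_a^p=\|X\|_\beta^p$, and
\[
\|P_aXW\|_{\FS^p}\le\nu_a\rho_a,\qquad\|P_aXP_j\|_{\FS^p}\le\nu_a\mu_j^{-1/p}\beta_{aj}.
\]
The symmetric statements hold for $Y$ and $\tilde\nu$. In case (i),
\[
\|P_aXTYP_b\|_{\FS^p}\le\|P_aXW\|_{\FS^p}\|WYP_b\|_{\FS^p}\le\nu_a\tilde\nu_b\beta'_{ab}.
\]
Summing $p$-th powers against $\mu_a\mu_b$ proves (i).

In case (ii), the operators $d_j:=P_aXT_jYP_b$ are martingale differences. The sums below run over $w_j\le\tau$. For these $j$, the choice of $p$ gives
\begin{equation}\label{eq:gain}
w_j^2\big(\mu_j^{-2/p}+\mu_j^{-4/p}\big)\le2\tau^\delta u_j^2.
\end{equation}
As positive operators,
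\[
\sum_jd_jd_j^*\le\sum_jw_j^2\|P_jYP_b\|^2\,P_aXP_jX^*P_a\le2\tilde\nu_b^2(S_1+S_2),
\]
where
\[
S_1:=\rho_b^2\sum_jw_j^2\mu_j^{-2/p}\rho_j^2\,P_aXP_jX^*P_a,\qquad
S_2:=\sum_jw_j^2\mu_j^{-2/p}g_{jb}^2\,P_aXP_jX^*P_a.
\]
By \eqref{eq:gain} and $u\rho\ls W$, we have $S_1\le C\tau^\delta\rho_b^2P_aXW^2X^*P_a$. Hence
\[
\|S_1\|_{\FS^{p/2}}\ls\tau^\delta\nu_a^2\rho_a^2\rho_b^2.
\]
For $S_2$, we use the triangle inequality, \eqref{eq:gain}, \eqref{eq:W} and \eqref{eq:3G}:
\begin{align*}
\|S_2\|_{\FS^{p/2}}&\ls\tau^\delta\nu_a^2\sum_ju_j^2g_{jb}^2\big(\rho_a^2\rho_j^2+g_{aj}^2\big)\\
&\ls\tau^\delta\nu_a^2\big(\rho_a^2\rho_b^2+g_{ab}^2(\theta_a+\theta_b)^2\big).
\end{align*}
Thus $\|\sum d_jd_j^*\|_{\FS^{p/2}}\ls\tau^\delta(\nu_a\tilde\nu_b\beta'_{ab})^2$. By symmetry, $\sum d_j^*d_j$ obeys the same bound. Apply Theorem \ref{th:PX} for each $(a,b)$ and sum against $\mu_a\mu_b(\beta'_{ab})^{-p}$.
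\end{proof}

\subsection{Proof of Lemma \ref{lem:small}}
We may assume that $\ep$ is smaller than any given constant. Set $D_n:=DP_{\le n}$. Whenever the inverses exist, define $\Ga_n:=(1+\Ga D_n)^{-1}\Ga$ and
\[
X_n:=\sum_y\Ga_{\min\{y-1,n\}}P_y,\qquad Y_n:=\sum_xP_x\Ga_{\min\{x-1,n\}}.
\]
Call $n$ \textit{good} if, for all $k\in\CK$, the operators $\Ga_0,\dots,\Ga_n$ exist and
\[
\|X_n-\Ga\|_{\beta'}\le1,\qquad\|Y_n-\Ga\|_{\beta'}\le1.
\]
This is an $\CF_n$-measurable condition, and $0$ is good.

Suppose that $n-1$ is good. Since $P_n\Ga_{n-1}P_n=P_nX_{n-1}P_n$ and $2r/p\le1$,
\[
\|P_n\Ga_{n-1}P_n\|\le C+\theta_n^{-2r/p}(\rho_n^2+2\theta_n)\le C_1.
\]
For $\ep C_1\le\frac12$, the series
\begin{equation}\label{eq:t}
t_n:=\sum_{l\ge0}(-1)^lDP_n(\Ga_{n-1}DP_n)^l
\end{equation}
converges, and $t_n=P_nt_nP_n$. The factorization $1+\Ga D_n=(1+\Ga D_{n-1})(1+\Ga_{n-1}DP_n)$ shows that $\Ga_n$ exists and that
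\begin{equation}\label{eq:step}
\Ga_n=\Ga_{n-1}-\Ga_{n-1}t_n\Ga_{n-1}.
\end{equation}
The $l$-th term of \eqref{eq:t} is a homogeneous polynomial of degree $l+1$ in the random variables of $Q_n$, with $\CF_{n-1}$-measurable coefficients. Its conditional mean vanishes if $l+1<m$. So $\bar t_n:=\E[t_n|\CF_{n-1}]$ and $t_n^\circ:=t_n-\bar t_n$ satisfy
\begin{equation}\label{eq:tbounds}
\|\bar t_n\|\le\ep w_n^m\le\ep W_n^2,\qquad\|t_n^\circ\|\le4\ep w_n.
\end{equation}

Let $\sigma$ be the first index that is not good, or $N$ if all indices are good. Then $\{j\le\sigma\}\in\CF_{j-1}$. Put $t_j=\bar t_j=t_j^\circ:=0$ for $j>\sigma$, write $t:=\sum t_j$ and $\bar t:=\sum\bar t_j$, and set
\[
X:=X_{\sigma-1}P_{\le\sigma}=\sum_{j\le\sigma}\Ga_{j-1}P_j,\qquad
Y:=P_{\le\sigma}Y_{\sigma-1}=\sum_{j\le\sigma}P_j\Ga_{j-1}.
\]
The columns $XP_j$ and the rows $P_jY$ are $\CF_{j-1}$-measurable. Since $\sigma-1$ is good, Lemma \ref{lem:free} gives, for every outcome and every $k$,
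\begin{equation}\label{eq:XY}
\|X\|_\beta+\|Y\|_\beta+\|\CT_-X\|_\beta+\|\CT_+Y\|_\beta\ls1.
\end{equation}
Summing \eqref{eq:step}, we obtain
\[
\Ga-X_\sigma=X\,t\,\CT_+Y,\qquad\Ga-Y_\sigma=(\CT_-X)\,t\,Y.
\]
We estimate the first expression; the second is symmetric. With $I_\ell:=\{j:2^{-\ell-1}<w_j\le2^{-\ell}\}$, write
\[
X\,t\,\CT_+Y=X\,\bar t\,\CT_+Y+\sum_{\ell\ge0}\sum_{j\in I_\ell}X\,t_j^\circ\,\CT_+Y=:A_1+\sum_{\ell\ge0}A_{2,\ell}.
\]

\subsubsection{Estimate for $A_1$}
Lemma \ref{lem:key}(i), \eqref{eq:tbounds} and \eqref{eq:XY} give $\|A_1(k)\|_{\beta'}\ls\ep$ for all $k\in\CK$.

\subsubsection{Estimate for $A_{2,\ell}$ at a fixed energy}
Lemma \ref{lem:key}(ii) with $\tau=2^{-\ell}$ gives, for each $k\in\CK$,
\begin{equation}\label{eq:fixed}
\big(\E\|A_{2,\ell}(k)\|_{\beta'}^p\big)^{1/p}\ls\ep2^{-\delta\ell/2}.
\end{equation}

\subsubsection{Dependence of $A_{2,\ell}$ on the energy}
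We claim that, for every outcome,
\begin{equation}\label{eq:holder}
\|A_{2,\ell}(k)-A_{2,\ell}(k')\|_{\beta'}\ls\ep2^{B\ell}|k-k'|^\alpha,
\end{equation}
where $B$ does not depend on $p$. Call a function of $k$ \textit{tame} for a given norm if its size and its $\alpha$-H\"older constant are at most $C2^{B\ell}$ for some such $B$. We use the operator norm and the norms
\[
|F|_L^p:=\sum_a\mu_a\rho_a^{-p}\|P_aF\|_{\FS^p}^p,\qquad|F|_R:=|F^*|_L.
\]
They satisfy $|FF'|_L\le|F|_L\|F'\|$, $|FP_{>n}|_R\le|F|_R$ and $\|FF'\|_{\beta'}\le|F|_L|F'|_R$.

Fix $n\in I_\ell$ with $n\le\sigma$, and put $\Pi:=P_{\le n}$. Then $n\le2^{(\ell+1)q}$. For $j\le n$ we have $W_j\ge w_j^2\ge2^{-2\ell-2}$. By \eqref{eq:free} and $g_{aj}\le\rho_a/W_j$, the function $\Ga\Pi$ is tame for $|\cdot|_L$, and $\Pi\Ga\Pi$ is tame for the operator norm.

On the range of $\Pi$, consider
\[
Z:=(\Pi+D_{n-1}\Ga\Pi)^{-1}=\Pi-D_{n-1}\Ga_{n-1}\Pi.
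\]
By \eqref{eq:step}, $\Pi\Ga_{n-1}\Pi=\Pi\Ga\Pi-\sum_{j<n}\Pi Xt_jY\Pi$. Also $\|\Pi X\Pi\|\le2^{4\ell+4}\|WXW\|\ls2^{4\ell}$, and likewise for $Y$. Hence $\|Z\|\ls2^{B\ell}$, and the resolvent identity shows that $Z$ is tame.

It follows that $XP_n=\Ga\Pi ZP_n$ is tame for $|\cdot|_L$, and that $P_n\Ga_{n-1}P_n$ is tame for the operator norm. By \eqref{eq:t}, so are $\ep^{-1}t_n$ and $\ep^{-1}t_n^\circ$. Symmetrically, $P_nY$ and $P_n\CT_+Y=P_nYP_{>n}$ are tame for $|\cdot|_R$. Thus $\ep^{-1}Xt_n^\circ\CT_+Y$ is tame for $\|\cdot\|_{\beta'}$. Summing over at most $2^{(\ell+1)q}$ values of $n$ proves \eqref{eq:holder}.

\subsubsection{Conclusion}
Choose a net in $\CK$ of mesh $2^{-(B+1)\ell/\alpha}$ with $O(2^{2(B+1)\ell/\alpha})$ points. By \eqref{eq:fixed} and \eqref{eq:holder},
\[
\Big(\E\sup_{k\in\CK}\|A_{2,\ell}(k)\|_{\beta'}^p\Big)^{1/p}\ls\ep\Big(2^{-\ell}+2^{-\frac{\delta\ell}2+\frac{2(B+1)\ell}{\alpha p}}\Big).
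\]
For large $p$, the right-hand side is summable in $\ell$. Therefore
\[
\E\sup_{k\in\CK}\big(\|X_\sigma-\Ga\|_{\beta'}+\|Y_\sigma-\Ga\|_{\beta'}\big)^p\ls\ep^p.
\]
By Chebyshev's inequality, $\sigma$ is good outside an event of probability $C\ep^p$. If $\sigma$ is good, then $\sigma=N$, and $1+\Ga(k)D$ is invertible for every $k\in\CK$. \qed

\subsection{Proof of Theorem \ref{th:upper}}
It suffices to treat large $p$. First let $\om_0$ be bounded; we may assume $|\om_0|\le1$. For $i\ge0$, set $\lambda_i:=2^{-i}/h$. The rescaling $V\mapsto\lambda_i^{-2}V(\cdot/\lambda_i)$ changes the mesh to $2^{-i}$, an eigenvalue $z$ to $z/\lambda_i^2$, and the norm to
\[
\ep_i:=\lambda_i^{\frac dq-2}\|V\|_{L^q}.
\]
If $|z|\le\Lambda^2h^{-2}$, then $z/\lambda_i^2=k^2$ for some $i\ge0$ and $k\in\CK$. If $z$ also violates \eqref{eq:bound}, then $\ep_i\le4\Lambda^2/M$. The $\ep_i$ form a geometric progression, so Lemma \ref{lem:small} bounds the probability of a violation by
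\[
C\sum_{i:\ \ep_i\le4\Lambda^2/M}\ep_i^p\ls M^{-p}.
\]

Now let $\om_0$ be Gaussian. Take independent variables $\zeta_j$, uniform on $\{\pm1\}$ in the real case and on $\{\pm1,\pm i\}$ in the complex case. Then $(V_\om)_\zeta$ has the same law as $V_\om$. Apply the bounded case to $\zeta$, conditionally on $\om$. The probability of a violation is at most $CM^{-p}\E\|V_\om\|_{L^q}^p/\|V\|_{L^q}^p$. For $p\ge q$, this is $O(M^{-p})$ by Minkowski's inequality. \qed

\section{Optimality of the exponent: Construction of eigenvalues}
This section contains the proofs of Lemma \ref{lem:one} and Theorem \ref{th:lower}. By scaling, we take $h=1$.

\subsection{Preliminaries}
The first lemma is a standard consequence of hypercontractivity. We include the usual induction.

\begin{lem}\label{lem:PZ}
For each $\ell$ there is $c>0$, depending only on $\ell$ and the law of $\om_0$, such that every polynomial $F$ of degree at most $\ell$ in finitely many $\om_j$ satisfies $\PP(|F|\ge\frac12\|F\|_{L^2})\ge c$.
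\end{lem}

\begin{proof}
By the Paley--Zygmund inequality, it suffices to show $\|F\|_{L^4}^2\le B^{\deg F}\|F\|_{L^2}^2$ for a suitable $B$. We induct on the number of variables. Let $\phi_0=1,\phi_1,\dots$ be the orthonormal polynomials of the law of $\om_0$. Single out one variable $\om_j$ and write
\[
F=F_0+F',\qquad F'=\sum_{1\le i\le\ell}\phi_i(\om_j)F_i.
\]
Here the $F_i$ do not involve $\om_j$, and $\deg F_i<\deg F$ for $i\ge1$. The martingale convexity inequality \cite{RX} gives $\|F\|_{L^4}^2\le\|F_0\|_{L^4}^2+3\|F'\|_{L^4}^2$. Also $\|F'\|_{L^4}^2\le C_\ell\sum_{i\ge1}\|F_i\|_{L^4}^2$. Since $\|F\|_{L^2}^2=\sum_{i\ge0}\|F_i\|_{L^2}^2$, the induction closes with $B=\max\{1,3C_\ell\}$.
\end{proof}

The next lemma says that a spectrum that leaves the unit disc must sweep out a definite part of the unit circle. The bound does not depend on the number of eigenvalues.

\begin{lem}\label{lem:phase}
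Let $K(z)$ be an analytic family of bounded operators near the disc $\mathcal D:=\{|z-z_c|\le\frac72y\}$, and let $0<\eta\le1$. Assume that $\spr K(z)<1$ for $|z-z_c|\le y$. Assume also that $\spr K(z_1)\ge1+\eta$ for some $z_1$ with $|z_1-z_c|\le\sqrt{10}\,y$. Then
\[
\Phi:=\{\varphi\in[0,2\pi):e^{i\varphi}\in\operatorname{spec}K(z)\text{ for some }z\in\mathcal D\}
\]
has measure at least $c\eta$, where $c>0$ is an absolute constant.
\end{lem}

\begin{proof}
Let $S$ be a compact subset of the complement of $\Phi$. Set
\[
f(\zeta):=\int_S\frac{\zeta+e^{i\varphi}}{\zeta-e^{i\varphi}}\frac{d\varphi}{2\pi},\qquad\text{so that}\qquad
\re f(\zeta)=\int_S\frac{|\zeta|^2-1}{|\zeta-e^{i\varphi}|^2}\frac{d\varphi}{2\pi}.
\]
The function $f$ is analytic off $e^{iS}$. There it satisfies $\re f\le1$, and $\re f\le0$ if $|\zeta|\le1$. For $|\zeta|\ge1+\eta$, we have $\re f(\zeta)\ge1-3(2\pi-|S|)/(2\pi\eta)$.

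The operator $f(K(z))$ is analytic in $z\in\mathcal D$. The logarithm of the spectral radius of an analytic family is subharmonic \cite{Ve}. Hence so is
\[
\psi(z):=\log\spr e^{f(K(z))}=\max\{\re f(\zeta):\zeta\in\operatorname{spec}K(z)\}.
\]
We have $\psi\le1$ on $\mathcal D$ and $\psi\le0$ for $|z-z_c|\le y$. The maximum principle on the annulus gives $\psi(z_1)\le\log\sqrt{10}/\log\frac72<1$. Comparing with the lower bound for $\re f$, we get $2\pi-|S|\ge c\eta$. Take the supremum over $S$.
\end{proof}

We also use two standard asymptotic formulas, uniform for $k$ near $\sqrt E$. There is a continuous, nonvanishing function $c(k)$ such that
\begin{equation}\label{eq:asym}
G_k(x)=c(k)\frac{e^{ik|x|}}{|x|^{(d-1)/2}}\big(1+O(|x|^{-1})\big)\quad(|x|\to\infty),\qquad\arg G_k(x)\to0\quad(x\to0).
\end{equation}

\subsection{Key estimate}

\begin{lem}[Large traces]\label{lem:trace}
Let $E$ be as in Lemma \ref{lem:one}. Let $(\gamma_0,s)=(\frac12,d)$ or, if $m<\infty$, let $(\gamma_0,s)=(\frac1m,\frac{d+1}2)$. For arbitrarily large integers $\ell$, there are $A,c,C>0$ with the following property. For every large $R$, there is a potential $V$ with $|V|\le1$, supported in at most $CR^s$ unit cubes, such that
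\[
\E\big|\Tr\big[(V_\om G(z_R))^\ell\big]\big|^2\ge cR^{2\ell\gamma_0},\qquad z_R:=(\sqrt E+iA/R)^2.
\]
\end{lem}

\begin{proof}
Fix a large integer $n$ and a small $r>0$, to be chosen in terms of $n$. Put $B_j:=j+[0,r)^d$ and $k:=\sqrt E+iA/R$. Given disjoint finite sets $S_1,\dots,S_n\subset\Z^d$ and unimodular numbers $b_1,\dots,b_n$, let
\[
V:=\sum_{i=1}^nb_i\sum_{j\in S_i}\one_{B_j}.
\]
For large $\ell$, the trace equals
\begin{equation}\label{eq:trace}
\int\prod_{i=1}^\ell V_\om(x_i)G_k(x_i-x_{i+1})\,dx_1\cdots dx_\ell,\qquad x_{\ell+1}:=x_1.
\end{equation}
This is a polynomial in $b$. By Parseval's identity in $b$, it suffices to find one coefficient $F$ with $\E|F|^2\ge cR^{2\ell\gamma_0}$. Constants may depend on $n$, $m$ and $E$.

\medskip
\noindent\textit{The case $(\gamma_0,s)=(\frac1m,\frac{d+1}2)$.}
Take $\ell=mn$ and $A=1$. Choose a positive integer $L$ with $\sqrt EL\in2\pi\Z$, and set
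\[
S_i:=\{(j_1,\bar j)\in L\Z\times\Z^{d-1}:2iR\le j_1\le(2i+1)R,\ |\bar j|\le rR^{1/2}\}.
\]
Then $\#S_i\sim R^{(d+1)/2}$. Let $x\in B_j$ and $y\in B_{j'}$, where $j$ and $j'$ lie in different sets $S_i$. For large $R$, we have $|x-y|\sim R$ and $|x-y|=|j_1-j_1'|+O(r)$. So \eqref{eq:asym} gives
\begin{equation}\label{eq:jump}
|G_k(x-y)|\sim R^{-\frac{d-1}2},\qquad\arg G_k(x-y)=\arg c(\sqrt E)+O(r).
\end{equation}

Let $F$ be the coefficient of $b_1^m\cdots b_n^m$. Expand \eqref{eq:trace} according to the word in the letters $1,\dots,n$ that records to which set each variable belongs. The coefficient $F$ collects the words in which every letter occurs $m$ times. The moments of $\om_0$ of order less than $m$ vanish. So a term has nonzero mean only if, for each $i$, all variables with letter $i$ lie in a single cube $B_{j^{(i)}}$. Hence
\[
\E F=(\E\om_0^m)^n\sum_{j^{(1)}\in S_1,\dots,j^{(n)}\in S_n}\ \sum_{\text{words}}J,
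\]
where $J$ is the integral of $\prod_iG_k(x_i-x_{i+1})$ over the corresponding product of cubes.

Read cyclically, a word changes letter at least $n$ times, and each change contributes a factor as in \eqref{eq:jump}. The other factors form open chains of locally integrable kernels inside single cubes, and the integrals of their moduli are comparable to $1$. Words with more than $n$ changes therefore give $J=O(R^{-(n+1)(d-1)/2})$.

For words with exactly $n$ changes, the argument of the integrand is within $\pi/4$ of $n\arg c(\sqrt E)$ once $r$ is small, by \eqref{eq:asym} and \eqref{eq:jump}. These terms cannot cancel, and each has size $R^{-n(d-1)/2}$. Thus, for large $R$,
\[
|\E F|\gtrsim R^{\frac{n(d+1)}2}R^{-\frac{n(d-1)}2}=R^{\ell/m}.
\]

\medskip
\noindent\textit{The case $(\gamma_0,s)=(\frac12,d)$.}
Take $\ell=n$. Let $e_1,\dots,e_n\in\R^d$ be the vertices of a regular polygon with unit sides, and set
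\[
S_i:=\{j\in\Z^d:|j-Re_i|\le rR\}.
\]
The coefficient of $b_1\cdots b_n$ is
\[
F=\sum_{j^{(1)}\in S_1,\dots,j^{(n)}\in S_n}\om_{j^{(1)}}\cdots\om_{j^{(n)}}\sum_\pi J_\pi.
\]
Here $\pi$ runs over the permutations of $\{1,\dots,n\}$, and $J_\pi$ is the cyclic integral that visits the cubes $B_{j^{(i)}}$ in the order $\pi$. Let $L_\pi$ be the length of the closed path through the $e_i$ in this order. By \eqref{eq:asym}, for large $R$ the integrand of $J_\pi$ has modulus comparable to
\[
R^{-\frac{n(d-1)}2}e^{-A(L_\pi+O(r))},
\]
with constants independent of $A$ and $r$. Its argument varies by $O(r)$.

The minimum of $L_\pi$ is attained exactly by the $2n$ orders that follow the boundary of the polygon. These all give the same integral, because $G_k$ is even. If we choose $r$ small and then $A$ large, they dominate all other orders. Thus $|\sum_\pi J_\pi|\gtrsim R^{-n(d-1)/2}$. The monomials in $F$ are orthogonal in $L^2$, so
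\[
\E|F|^2\gtrsim R^{nd}R^{-n(d-1)}=R^\ell.\qedhere
\]
\end{proof}

\subsection{Proof of Lemma \ref{lem:one}}
Since $q>q_*$, one of the pairs in Lemma \ref{lem:trace} satisfies $q\gamma_0>s$. Fix $\gamma<\gamma_0$ with $q\gamma>s$. Take $V$ from that lemma, with $\ell$ large, and put $K(z):=V_\om G(z)$.

\subsubsection{A large spectral radius}
All moments of $\om_0$ are finite, so $\|V_\om\|_{L^\infty}\le R^{\gamma/2}$ with probability tending to $1$. By Lemmas \ref{lem:PZ} and \ref{lem:trace}, there is an event $\Omega_R$ of probability at least $c$ on which
\[
\|V_\om\|_{L^\infty}\le R^{\gamma/2},\qquad|\Tr K(z_R)^\ell|\ge cR^{\ell\gamma_0}.
\]
On $\Omega_R$, the Kato--Seiler--Simon inequality \cite[Theorem 4.1]{Si} gives $\|K(z_R)\|_{\FS^{d+1}}^{d+1}\ls R^{3d+2}$. By Lidskii's theorem and Weyl's inequality \cite{Si},
\[
cR^{\ell\gamma_0}\le|\Tr K(z_R)^\ell|\ls\big(\spr K(z_R)\big)^{\ell-d-1}R^{3d+2}.
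\]
Fix $\ell$ so large that this implies $\spr K(z_R)\ge4R^\gamma$ for large $R$. On the other hand, $\spr K(z)\le R^\gamma$ whenever $\im z\ge R^{-\gamma/2}$.

\subsubsection{A deterministic coupling constant}
Write $z_R=E_0+iy_0$ and $y_i:=2^iy_0$. Let $L\ls\log R$ be the first index with $y_L\ge R^{-\gamma/2}$. The discs
\[
\mathcal D_i:=\{|z-(E_0+4iy_i)|\le\tfrac72y_i\},\qquad0\le i<L,
\]
lie in $O_{E,\eta}$ for large $R$; in the center $E_0+4iy_i$, the factor $i$ is the imaginary unit. For an outcome in $\Omega_R$, define
\[
s_i:=\sup\{\spr K(z):\im z\ge y_i,\ |\re z-E_0|\le\im z\}.
\]
This sequence is nonincreasing, with $s_0\ge4R^\gamma$ and $s_L\le R^\gamma$. So for some $i<L$, the interval $[s_{i+1},s_i]\cap[R^\gamma,4R^\gamma]$ has length at least $3R^\gamma/L$.

Let $\tau$ lie in the open middle third of this interval. Then $s_{i+1}<\tau$ and $s_i>\tau(1+\frac1{4L})$. Hence $\spr K(z_1)>\tau(1+\frac1{4L})$ at some point $z_1$ with $y_i\le\im z_1<2y_i$ and $|\re z_1-E_0|\le\im z_1$. This point is within $\sqrt{10}\,y_i$ of the center of $\mathcal D_i$. Within distance $y_i$ of that center, $\spr K\le s_{i+1}<\tau$. Thus Lemma \ref{lem:phase} applies to $K/\tau$ on $\mathcal D_i$.

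Integrating over $\tau$, we find that on $\Omega_R$ the set
\[
\Sigma_\om:=\bigcup_{i<L}\ \bigcup_{z\in\mathcal D_i}\operatorname{spec}K(z)
\]
occupies at least a fraction $c/L^2$ of the annulus $\{R^\gamma\le|\zeta|\le4R^\gamma\}$. By Fubini's theorem, some deterministic $\zeta$ in this annulus satisfies $\PP(\zeta\in\Sigma_\om)\ge c/L^2$. If $\zeta\in\operatorname{spec}K(z)$, then $z$ is an eigenvalue of $-\Delta-\zeta^{-1}V_\om$. So $V':=-\zeta^{-1}V$ satisfies
\[
\sP(V',O_{E,\eta})\ge c(\log R)^{-2},\qquad\|V'\|_{L^q}^q\ls R^{s-q\gamma}.
\]

\subsubsection{Conclusion}
Let $V''$ be a sum of $\lceil(\log R)^3\rceil$ lattice translates of $V'$ with disjoint supports. By Lemma \ref{lem:stab}(ii), we can choose the translations one after another so that
\[
1-\sP(V'',O_{E,\eta})\le\big(1-c(\log R)^{-2}\big)^{(\log R)^3}+\frac\eta2.
\]
Also $\|V''\|_{L^q}^q\ls(\log R)^3R^{s-q\gamma}$. Since $s<q\gamma$, the potential $V''$ has the required properties for large $R$. \qed

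\subsection{Proof of Theorem \ref{th:lower}}
For $E>0$ with $\sqrt E\in2\pi\mathbb Q$ and integers $n,n'\ge1$, set
\[
\mathcal U_{E,n,n'}:=\{V\in L^q:\sP(V,O_{E,1/n})>1-1/n'\}.
\]
This set is open by Lemma \ref{lem:stab}(i).

To see that it is dense, let $V$ be bounded and compactly supported, and let $\eta<\min\{1/n,1/n'\}$. Take $V_1$ from Lemma \ref{lem:one} for this $\eta$. By Lemma \ref{lem:stab}(ii), $V+V_1(\cdot-t)$ belongs to $\mathcal U_{E,n,n'}$ for large $t\in\Z^d$. Its distance from $V$ is less than $\eta$.

By Baire's theorem, the intersection of these countably many sets is a dense $G_\delta$. For $V$ in this intersection, almost surely every $O_{E,1/n}$ contains an eigenvalue of $H_{V_\om}$. The admissible energies $E$ are dense in $[0,\infty)$, which finishes the proof. \qed

\begin{thebibliography}{99}
\bibitem{Bog} B\"ogli, S.: Schr\"odinger operator with non-zero accumulation points of complex eigenvalues. Comm. Math. Phys. \textbf{352} (2017), 629--639.
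\bibitem{BC} B\"ogli, S., Cuenin, J.-C.: Counterexample to the Laptev--Safronov conjecture. Comm. Math. Phys. \textbf{398} (2023), 1349--1370.
\bibitem{B02} Bourgain, J.: On random Schr\"odinger operators on $\Z^2$. Discrete Contin. Dyn. Syst. \textbf{8} (2002), 1--15.
\bibitem{B03} Bourgain, J.: Random lattice Schr\"odinger operators with decaying potential: some higher dimensional phenomena. Geometric Aspects of Functional Analysis, Lecture Notes in Math. \textbf{1807}, Springer (2003), 70--98.
\bibitem{CM} Cuenin, J.-C., Merz, K.: Random Schr\"odinger operators with complex decaying potentials. arXiv:2201.04466.
\bibitem{CM2} Cuenin, J.-C., Merz, K.: Lieb--Thirring-type inequalities for random Schr\"odinger operators with complex potentials. arXiv:2308.08889.
\bibitem{CMS} Cuenin, J.-C., Merz, K., Stefanescu, E.: Random Schr\"odinger operators on manifolds and abstract bounds for multiplier-type operators. arXiv:2606.19075.
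\bibitem{F} Frank, R.L.: Eigenvalue bounds for Schr\"odinger operators with complex potentials. Bull. Lond. Math. Soc. \textbf{43} (2011), 745--750.
\bibitem{FSa} Frank, R.L., Sabin, J.: Restriction theorems for orthonormal functions, Strichartz inequalities, and uniform Sobolev estimates. Amer. J. Math. \textbf{139} (2017), 1649--1691.
\bibitem{FSi} Frank, R.L., Simon, B.: Eigenvalue bounds for Schr\"odinger operators with complex potentials. II. J. Spectr. Theory \textbf{7} (2017), 633--658.
\bibitem{GK} Gohberg, I.C., Kre\u{\i}n, M.G.: Theory and Applications of Volterra Operators in Hilbert Space. Transl. Math. Monogr. \textbf{24}, Amer. Math. Soc. (1970).
\bibitem{HY} Hadama, S., Yamamoto, T.: Probabilistic Strichartz estimates in Schatten classes and their applications to the Hartree equation. arXiv preprint (2023).
\bibitem{KS} Kyng, R., Sachdeva, S.: Approximate Gaussian elimination for Laplacians: fast, sparse, and simple. Proc. 57th IEEE FOCS (2016), 573--582.
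\bibitem{LS} Laptev, A., Safronov, O.: Eigenvalue estimates for Schr\"odinger operators with complex potentials. Comm. Math. Phys. \textbf{292} (2009), 29--54.
\bibitem{PX} Pisier, G., Xu, Q.: Non-commutative martingale inequalities. Comm. Math. Phys. \textbf{189} (1997), 667--698.
\bibitem{RX} Ricard, \'E., Xu, Q.: A noncommutative martingale convexity inequality. Ann. Probab. \textbf{44} (2016), 867--882.
\bibitem{Si} Simon, B.: Trace Ideals and Their Applications, second edition. Math. Surveys Monogr. \textbf{120}, Amer. Math. Soc. (2005).
\bibitem{Ve} Vesentini, E.: On the subharmonicity of the spectral radius. Boll. Un. Mat. Ital. (4) \textbf{1} (1968), 427--429.
\end{thebibliography}

\end{document}
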